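\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Breg}{\mathcal{B}^{\rm reg}}

\begin{document}

\title[Periods of spectral curves and topological recursion]{Periods of Hitchin spectral curves and topological recursion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Huang showed that the derivatives of the period matrix on the base of the Hitchin system are periods of the $g=0$ Eynard-Orantin invariants. We give a short proof which needs neither the Rauch variational formula, nor the variation of the invariants, nor Airy structures. The recursion is obtained by restricting the equation of a nearby spectral curve to the given one and applying the Leibniz rule. With the Bouchard-Eynard recursion, the same argument covers smooth spectral curves with arbitrary ramification.
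\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The base $\cB$ of the Hitchin integrable system \cite{hit} parametrises spectral curves $S_t$ in the cotangent bundle of a compact Riemann surface $\Sigma$. The locus $\Breg$ of smooth curves carries a special K\"ahler metric \cite{dw,freed}. Our aim is to give an elementary explanation of the fact that topological recursion governs the Taylor series of this metric.

Let $\theta$ be the canonical $1$-form of $T^*\Sigma$. Near a point $b\in\Breg$, choose a continuously varying symplectic basis $a_1,\dots,a_{g_S},b_1,\dots,b_{g_S}$ of $H_1(S_t,\mathbb{Z})$. Let $\omega_1,\dots,\omega_{g_S}$ be the holomorphic $1$-forms with $\int_{a_i}\omega_j=\delta_{ij}$, and put
\[
z^i=\int_{a_i}\theta,\qquad w_i=\int_{b_i}\theta,\qquad \tau_{ij}=\int_{b_i}\omega_j .
\]
The $z^i$ are local coordinates on $\Breg$, in which the metric is given by the imaginary part of the symmetric matrix $\tau_{ij}$. We write $\partial_i=\partial/\partial z^i$ and $\ii=\sqrt{-1}$. Topological recursion \cite{eo,dumu} attaches to the single curve $S_b$ a sequence of multidifferentials $W^{(0)}_m$, and we prove:

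\begin{theorem}\label{thm:main}
Let $b\in\Breg$ and $m\ge 2$. Then
\begin{equation}\label{equ:main}
\partial_{i_1}\cdots\partial_{i_{m-2}}\tau_{i_{m-1}i_m}(b)
=-\left(\frac{\ii}{2\pi}\right)^{m-1}\int_{p_1\in b_{i_1}}\cdots\int_{p_m\in b_{i_m}}W^{(0)}_m(p_1,\dots,p_m),
\end{equation}
for any representatives of the cycles which avoid the ramification points of $S_b\to\Sigma$.
\end{theorem}

When $S_b\to\Sigma$ is simply branched, the $W^{(0)}_m$ are the Eynard-Orantin invariants and this is the theorem of Baraglia and Huang \cite[Theorems 1.3 and 7.4]{bh}. Simple branching is needed to define those invariants, and is a standing assumption in \cite[\S 7]{bh}. At the remaining points of $\Breg$ we define $W^{(0)}_m$ by the Bouchard-Eynard recursion \cite{bhlmr,be}.

The proof rests on one identity. Away from the ramification points, a nearby curve $S_t$ differs from $S_b$ by a displacement along the cotangent fibres, that is, by a $1$-form $\eta_t$ on $S_b$. Near a simple ramification point, with local involution $q\mapsto\bar q$, the curve $S_t$ is cut out by a monic quadratic polynomial $P_t$ in the fibre coordinate $y$. Factorising $P_t$ gives
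\begin{equation}\label{equ:idea}
\eta_t(q)+\frac{\eta_t(q)\,\eta_t(\bar q)}{\theta(q)-\theta(\bar q)}
=\left.\frac{P_t\,dx}{\partial_yP_b}\right|_{S_b},
\end{equation}
and the right hand side is holomorphic because $S_b$ is smooth. Differentiating in $t$ therefore expresses the poles of each derivative of $\eta_t$ in terms of lower derivatives. The resulting recursion is topological recursion integrated over $b$-cycles. Since the $b$-periods of $\eta_t$ are $w_i(b)-w_i(t)$, the theorem follows.

\subsection{Relation to earlier work}

We know of two earlier routes to \eqref{equ:main}, both for simple branching. The first differentiates the invariants. In \cite{bh}, a Rauch formula for the variation of the Bergman kernel is derived from a Kodaira-Spencer computation and a formula of Fay. It is then carried through the diagrammatic expansion of the invariants, following \cite[Theorem 5.1]{eo}. Bertola and Korotkin \cite{bk} obtain the Rauch formula and the first two derivatives of $\tau_{ij}$ from moduli spaces of abelian differentials. A version of the theorem for twisted Higgs bundles is given in \cite{mr}.

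The second route, which is the closest to ours, comes from the Airy structures of Kontsevich and Soibelman \cite{ks}. One maps the deformation space of the curve into a quadratic Lagrangian in an infinite-dimensional symplectic space, and compares the recursion attached to this Lagrangian with that of Eynard and Orantin. In this framework the theorem was extended to foliated symplectic surfaces by Chaimanowong, Norbury, Swaddle and Tavakol \cite{cnst}, and an analytic treatment was given by Chaimanowong \cite{ch}. The form $\eta_t$, and the insight that it obeys quadratic constraints at the ramification points, belong to these papers. In particular, the statement of Proposition \ref{prop:eta} below is, up to conventions, contained in \cite[Theorem 1]{cnst}.

What we add is the observation that \eqref{equ:idea} produces the Eynard-Orantin kernel directly. The Bergman kernel and the invariants are never varied, no auxiliary Lagrangian or second recursion is introduced, and even the symmetry of $W^{(0)}_m$ is not used. Two of our manipulations are borrowed from the theory of loop equations: recovering a form from its poles by means of the Bergman kernel \cite{eo,beo}, and expanding a product over sheets \cite{ceo,be2}. One could also approach higher ramification through the limit theorems of \cite{be,bbcks}, but here no limit is required. Our argument concerns only $g=0$. It does not give the variational formula of \cite{eo} for $g>0$, which plays no part in Theorem \ref{thm:main}.

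\subsection{Summary of paper}

Definitions and classical facts are collected in \S\ref{sec:review}. The proof for simple branching occupies \S\ref{sec:proof}, and \S\ref{sec:higher} treats arbitrary ramification.

\section{Spectral curves and topological recursion}\label{sec:review}

\subsection{Review of spectral curves}

Let $\Sigma$ have genus $g_\Sigma>1$ and canonical bundle $K$, and let $\pi:T^*\Sigma\to\Sigma$ be the projection. A local coordinate $x$ on $\Sigma$ determines coordinates $(x,y)$ on $T^*\Sigma$ with $\theta=y\,dx$. The Hitchin base in rank $n$ is $\cB=\bigoplus_{j=1}^nH^0(\Sigma,K^j)$. If $t\in\cB$ has components $t_j(x)\,dx^j$, then $S_t$ is the zero locus of
\[
F_t(x,y)=y^n+t_1(x)y^{n-1}+\dots+t_n(x).
\]
The open set $\Breg$ consists of those $t$ for which $dF_t$ vanishes nowhere on $S_t$. Over it the $S_t$ form a holomorphic family of compact connected Riemann surfaces of genus $g_S=n^2(g_\Sigma-1)+1=\dim\cB$ \cite{hit,bnr}.

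Fix $b\in\Breg$ and write $S=S_b$. If $P$ is the product of $F_b$ with a nowhere vanishing holomorphic function on some open set, then on $S$
\begin{equation}\label{equ:smooth}
\frac{dx}{\partial_yP}=-\frac{dy}{\partial_xP}\quad\text{is a holomorphic $1$-form,}
\end{equation}
because the two denominators have no common zero.

Let $R$ be the set of ramification points of $\pi:S\to\Sigma$. The ramification degree $r=r(a)$ of $a\in R$ is the multiplicity of $y(a)$ as a root of $F_b(x(a),\,\cdot\,)$. We represent the cycles $a_i,b_i$ in $S\setminus R$. Around the points $a\in R$ we take disjoint discs $D_a=\{|u|<\epsilon\}$, where $x-x(a)=u^r$, whose closures miss the cycles. We shrink these discs whenever convenient.

\subsection{The Bergman kernel}

The Bergman kernel $B(q,p)$ is the symmetric bidifferential on $S$ which is holomorphic off the diagonal, has vanishing $a$-periods, and differs from $du(q)\,du(p)/(u(q)-u(p))^2$ by a holomorphic term in any local coordinate $u$. Its $b$-periods are \cite{fay}
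\begin{equation}\label{equ:bper}
\int_{q\in b_i}B(q,p)=2\pi\ii\,\omega_i(p).
\end{equation}
For $q$ near $a\in R$, we integrate inside $D_a$ and expand in a Taylor series:
\begin{equation}\label{equ:G}
G_q(p)=\int_{\xi=a}^{q}B(\xi,p)=\sum_{k\ge1}u(q)^k\,e_{a,k}(p).
\end{equation}
By the defining properties of $B$, the $1$-form $e_{a,k}$ has vanishing $a$-periods, and its only pole is at $a$, with principal part $u^{-k-1}du$.

\begin{lemma}\label{lem:cauchy}
Let $\alpha$ be a meromorphic $1$-form on $S$, holomorphic outside $R$, whose residues and $a$-periods vanish. Then
\[
\alpha(p)=\sum_{a\in R}\Res_{q\to a}G_q(p)\,\alpha(q).
\]
\end{lemma}
\begin{proof}
If $\alpha$ has principal part $\sum_{k\ge1}c_ku^{-k-1}du$ at $a$, then the term indexed by $a$ is $\sum_kc_ke_{a,k}(p)$. The two sides thus differ by a holomorphic $1$-form with vanishing $a$-periods, which is zero.
\end{proof}

\subsection{Review of topological recursion}\label{sec:tr}

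Suppose that $\pi:S\to\Sigma$ is simply branched. Let $\sigma:q\mapsto\bar q$ be the involution $u\mapsto-u$ of $D_a$, and write $\alpha(\bar q)$ for the pullback $\sigma^*\alpha$ of a $1$-form. Set
\[
\Delta(q)=\theta(q)-\theta(\bar q),\qquad
dE_q(p)=\frac12\int_{\xi=q}^{\bar q}B(\xi,p)=\frac12\big(G_{\bar q}(p)-G_q(p)\big).
\]
For a finite set $I$ of labels let $p_I=(p_j)_{j\in I}$. With the conventions of \cite{bh}, the $g=0$ invariants are defined by $W^{(0)}_2=B$ and, for $|I|\ge2$,
\begin{equation}\label{equ:tr}
W^{(0)}_{|I|+1}(p,p_I)=\sum_{a\in R}\Res_{q\to a}\frac{dE_q(p)}{\Delta(q)}
\sum_{\emptyset\ne J\subsetneq I}W^{(0)}_{|J|+1}(q,p_J)\,W^{(0)}_{|I\setminus J|+1}(\bar q,p_{I\setminus J}).
\end{equation}

\begin{remark}\label{rem:finite}
Each residue involves only finitely many terms of \eqref{equ:G} and of its derivative $B(q,p)$. By induction, $W^{(0)}_m$ for $m\ge3$ is a finite linear combination of products of forms $e_{a,k}$, one in each variable. So in each variable its poles lie in $R$ and have no residue. Moreover, the residues in \eqref{equ:tr} are integrals over small circles disjoint from the cycles, so they commute with integration of the $p_j$ over the cycles. For $m=2$, the right hand side of \eqref{equ:main} is read as an iterated integral, the inner integral being the holomorphic form \eqref{equ:bper}.
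\end{remark}

\section{Derivatives of the period matrix}\label{sec:proof}

\subsection{Deformation of the canonical $1$-form}\label{sec:eta}

In this subsection the ramification is arbitrary. On $S\setminus R$ we have $\partial_yF_b\neq0$. By the implicit function theorem, each $p\in S\setminus R$ moves in a unique holomorphic way to a point $\phi_t(p)\in S_t$ in the same fibre of $\pi$, with $\phi_b(p)=p$. Put $y_t=y\circ\phi_t$ and
\[
\eta_t=\theta|_S-\phi_t^*\theta=(y-y_t)\,dx.
\]
This is holomorphic in $(p,t)$ on a neighbourhood of $(S\setminus R)\times\{b\}$, so its $t$-derivatives at $b$ are holomorphic $1$-forms on all of $S\setminus R$. We have $\eta_b=0$. Since $\phi_t$ carries the cycles of $S$ to the corresponding cycles of $S_t$, we also have
\begin{equation}\label{equ:periods}
\int_{a_i}\eta_t=z^i(b)-z^i(t),\qquad \int_{b_i}\eta_t=w_i(b)-w_i(t).
\end{equation}
The following facts are standard, and we include a proof for completeness.

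\begin{lemma}\label{lem:first}
The $z^i$ are coordinates near $b$. We have $\partial_i\eta_t|_{t=b}=-\omega_i$, and $\partial_jw_i=\tau_{ij}$ near $b$.
\end{lemma}
\begin{proof}
Let a dot denote the derivative at $t=b$ along a non-zero vector $v\in\cB$. From $F_t(x,y_t)=0$ we get $\dot\eta=\dot F\,dx/\partial_yF_b$, which is holomorphic on $S$ by \eqref{equ:smooth}. It is non-zero, since $\dot F$ has degree less than $n$ in $y$ and so cannot vanish at all $n$ points of $S$ in a general fibre. Hence its $a$-periods $-dz^i(v)$ are not all zero. As $\dim\cB=g_S$, the $z^i$ are coordinates. For $v=\partial_j$, the $a$-periods in \eqref{equ:periods} give $\dot\eta=-\omega_j$, and the $b$-periods then give $\partial_jw_i(b)=\tau_{ij}(b)$. The same argument applies at every nearby point.
\end{proof}

\subsection{The identity at a ramification point}

For the remainder of \S\ref{sec:proof}, assume that $\pi:S\to\Sigma$ is simply branched.

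\begin{lemma}\label{lem:key}
Let $a\in R$. There are holomorphic $1$-forms $h_t$ on the whole disc $D_a$, depending holomorphically on $t$ near $b$, such that
\begin{equation}\label{equ:key}
\eta_t(q)+\frac{\eta_t(q)\,\eta_t(\bar q)}{\Delta(q)}=h_t(q)
\end{equation}
for $(q,t)$ in a neighbourhood of $(D_a\setminus\{a\})\times\{b\}$.
\end{lemma}
\begin{proof}
By the Weierstrass preparation theorem, near $(a,b)\in T^*\Sigma\times\cB$ the function $F_t$ is a unit times a monic quadratic polynomial $P_t(x,y)$ in $y$, with coefficients holomorphic in $(x,t)$. Let $h_t$ be the restriction of $P_t\,dx/\partial_yP_b$ to $D_a$. It is holomorphic by \eqref{equ:smooth}.

For $q\ne a$ and $t$ close to $b$, the numbers $y_t(q)$ and $y_t(\bar q)$ are distinct roots of $P_t(x(q),\,\cdot\,)$. Thus $P_t(x(q),Y)=(Y-y_t(q))(Y-y_t(\bar q))$, and
\[
h_t(q)=\big(y(q)-y_t(q)\big)\,dx\cdot\frac{y(q)-y_t(\bar q)}{y(q)-y(\bar q)}
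=\eta_t(q)\left(1+\frac{\eta_t(\bar q)}{\Delta(q)}\right).\qedhere
\]
\end{proof}

\subsection{Higher derivatives by topological recursion}

Fix the indices $i_1,\dots,i_m$, which need not be distinct. For non-empty $I\subseteq\{1,\dots,m\}$ put
\[
\partial_I=\prod_{j\in I}\partial_{i_j},\qquad \eta_I=\partial_I\eta_t|_{t=b},
\]
and let $\int_{b_I}$ denote integration of $p_j$ over $b_{i_j}$ for every $j\in I$.

\begin{proposition}\label{prop:eta}
The form $\eta_I$ is meromorphic on $S$, and
\begin{equation}\label{equ:eta}
\eta_I(p)=\left(\frac{\ii}{2\pi}\right)^{|I|}\int_{b_I}W^{(0)}_{|I|+1}(p,p_I).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $|I|$. For $I=\{j\}$ both sides equal $-\omega_{i_j}$, by Lemma \ref{lem:first} and \eqref{equ:bper}.

Let $|I|\ge2$ and apply $\partial_I$ to \eqref{equ:key} at $t=b$. Since $\eta_b=0$, the Leibniz rule shows that $\eta_I+N_I$ is holomorphic at $a$, where
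\[
N_I(q)=\frac{1}{\Delta(q)}\sum_{\emptyset\ne J\subsetneq I}\eta_J(q)\,\eta_{I\setminus J}(\bar q).
\]
By induction $N_I$ is meromorphic, hence so is $\eta_I$. The sum is invariant under $\sigma$ and $\Delta$ changes sign, so $\sigma^*N_I=-N_I$. Residues at $a$ are invariant under $\sigma^*$, and therefore
\[
\Res_{q\to a}N_I(q)=0,\qquad
\Res_{q\to a}G_{\bar q}(p)N_I(q)=-\Res_{q\to a}G_q(p)N_I(q).
\]
The first equality shows that $\eta_I$ has no residues. Its $a$-periods vanish by \eqref{equ:periods}, because $\partial_Iz^i=0$. Lemma \ref{lem:cauchy} and the second equality now give
\[
\eta_I(p)=-\sum_{a\in R}\Res_{q\to a}G_q(p)N_I(q)
=\sum_{a\in R}\Res_{q\to a}\frac{dE_q(p)}{\Delta(q)}\sum_{\emptyset\ne J\subsetneq I}\eta_J(q)\,\eta_{I\setminus J}(\bar q).
\]
By the inductive hypothesis, the last expression is the result of applying $(\ii/2\pi)^{|I|}\int_{b_I}$ to the right hand side of \eqref{equ:tr}. This proves \eqref{equ:eta}.
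\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for simple branching]
Take $I=\{2,\dots,m\}$ and integrate \eqref{equ:eta} over $p=p_1\in b_{i_1}$. By \eqref{equ:periods},
\[
-\partial_{i_2}\cdots\partial_{i_m}w_{i_1}(b)
=\left(\frac{\ii}{2\pi}\right)^{m-1}\int_{p_1\in b_{i_1}}\cdots\int_{p_m\in b_{i_m}}W^{(0)}_m(p_1,\dots,p_m).
\]
Since $\partial_jw_i=\tau_{ij}$ is symmetric, the left hand side is symmetric in all $m$ indices and equals $-\partial_{i_1}\cdots\partial_{i_{m-2}}\tau_{i_{m-1}i_m}(b)$. The representatives of the cycles in $S\setminus R$ were arbitrary throughout.
\end{proof}

\begin{remark}
As a check on signs, we compute the Donagi-Markman cubic. On $D_a$ write $\omega_j=f_j(u)\,du$, and note that $\Delta=4y'(0)u^2(1+O(u^2))\,du$. By \eqref{equ:key}, the principal part of $\partial_j\partial_k\eta_t|_{t=b}$ at $a$ is $f_j(0)f_k(0)\,du/(2y'(0)u^2)$. Since $\int_{b_i}e_{a,1}=2\pi\ii f_i(0)$, we find
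\[
\partial_k\tau_{ij}=-2\pi\ii\sum_{a\in R}\frac{f_i(0)f_j(0)f_k(0)}{2y'(0)}
=-2\pi\ii\sum_{a\in R}\Res_a\frac{\omega_i\,\omega_j\,\omega_k}{dx\,dy},
\]
in agreement with \cite[Theorem 1.2]{bh}.
\end{remark}

\section{Higher order ramification}\label{sec:higher}

\subsection{The Bouchard-Eynard recursion}

Now let $b$ be any point of $\Breg$. For $a\in R$ of degree $r$, let $\sigma$ be the rotation $u\mapsto e^{2\pi\ii/r}u$ of $D_a$, and put $q_l=\sigma^l(q)$ and $\Delta_l(q)=\theta(q)-\theta(q_l)$. Given $1$-forms $\alpha_J$ indexed by the non-empty proper subsets of $I$, define
\[
N_I[\alpha](q)=\sum_{\emptyset\ne L\subseteq\{1,\dots,r-1\}}\ \sum_{(J_l)}\ \alpha_{J_0}(q)\prod_{l\in L}\frac{\alpha_{J_l}(q_l)}{\Delta_l(q)}.
\]
The inner sum runs over the decompositions of $I$ into disjoint non-empty sets $J_l$, indexed by $l\in\{0\}\cup L$. The $g=0$ part of the recursion of \cite{bhlmr}, \cite[\S 2.2]{be} reads $W^{(0)}_2=B$ and, for $|I|\ge2$,
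\begin{equation}\label{equ:be}
W^{(0)}_{|I|+1}(p,p_I)=-\sum_{a\in R}\Res_{q\to a}G_q(p)\,N_I[\alpha](q),
\qquad \alpha_J=W^{(0)}_{|J|+1}(\,\cdot\,,p_J).
\end{equation}
Any local primitive of $B$ may be used in this definition \cite[\S 2]{bbcks}, and we have chosen $G_q$. Remark \ref{rem:finite} applies unchanged. When $r=2$, the form $N_I[\alpha]$ is odd under $\sigma$, so $-G_q$ may be replaced by $dE_q$ and we recover \eqref{equ:tr}.

\subsection{Extension of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
The Weierstrass polynomial $P_t$ at $a$ now has degree $r$. For $q\neq a$ and $t$ close to $b$ it factorises as
\[
P_t(x(q),Y)=\prod_{l=0}^{r-1}\big(Y-y_t(q_l)\big).
\]
In particular $\partial_yP_b=\prod_{l=1}^{r-1}(y(q)-y(q_l))$ at $q$. Writing $c_t(x)$ for the coefficient of $Y^{r-1}$ in $P_t$, we obtain
\begin{equation}\label{equ:keyr}
\eta_t(q)\prod_{l=1}^{r-1}\left(1+\frac{\eta_t(q_l)}{\Delta_l(q)}\right)=\left.\frac{P_t\,dx}{\partial_yP_b}\right|_{S},
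\qquad
\sum_{l=0}^{r-1}\eta_t(q_l)=\big(c_t(x)-c_b(x)\big)\,dx.
\end{equation}
Both right hand sides are holomorphic in $(q,t)$ for $q\in D_a$ and $t$ near $b$, the first by \eqref{equ:smooth}.

We prove Proposition \ref{prop:eta} by the same induction, the case $|I|=1$ being unchanged. For $|I|\ge2$, apply $\partial_I$ to \eqref{equ:keyr} at $t=b$. Expanding the product and using $\eta_b=0$, the first identity shows that $\eta_I+N_I[\eta]$ is holomorphic at $a$. So $\eta_I$ is meromorphic. The second identity gives $r\Res_a\eta_I=0$, and the $a$-periods of $\eta_I$ vanish by \eqref{equ:periods}. Hence Lemma \ref{lem:cauchy} yields
\[
\eta_I(p)=-\sum_{a\in R}\Res_{q\to a}G_q(p)\,N_I[\eta](q).
\]
By the inductive hypothesis, this is the result of applying $(\ii/2\pi)^{|I|}\int_{b_I}$ to the right hand side of \eqref{equ:be}. Thus \eqref{equ:eta} holds. Taking $I=\{2,\dots,m\}$ and integrating over $b_{i_1}$ gives \eqref{equ:main} exactly as before.
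\end{proof}

\end{document}
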